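\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\LUC}{\mathcal{LUC}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SIN}{\operatorname{SIN}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Bs}{\mathcal{B}^2_\sigma(\A,\mathbb{C})}

\title{One separately continuous function rules out\\ a normal, virtual diagonal for $\WAP(G)^\ast$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
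Let $G$ be a non-compact $[\SIN]$-group. A theorem of V.\ Runde asserts that $\WAP(G)^\ast$, the dual of the space of weakly almost periodic functions on $G$, has no normal, virtual diagonal. We give a short, direct proof. It exhibits a separately continuous function on which such a diagonal would have to take both the value $0$ and the value $1$. The proof needs only one compact, invariant neighborhood of the identity, and so it covers all non-compact $[\IN]$-groups.
\end{abstract}

\section*{Introduction}

B.\ E.\ Johnson defined amenability of Banach algebras by a cohomological condition (\cite{Joh1}) and proved it equivalent to the existence of a virtual diagonal (\cite{Joh2}). Both notions have $w^\ast$-continuous counterparts: Connes-amenability (\cite{JKR}, \cite{Con}) and normal, virtual diagonals. E.\ G.\ Effros showed that these, too, are equivalent for von Neumann algebras (\cite{Eff}).

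In the wider setting of dual Banach algebras (\cite{Run1}), a normal, virtual diagonal still forces Connes-amenability (\cite{CG}), and the converse holds for the measure algebras of locally compact groups (\cite{Run2}, \cite{Run3}). In general the converse fails. The algebra $\WAP(G)^\ast$ is Connes-amenable for every amenable, locally compact group $G$ (\cite{Run4}), whereas the main theorem of V.\ Runde's paper \cite{Run5} says that it has no normal, virtual diagonal if $G$ is a non-compact $[\SIN]$-group.

The argument in the preprint version of \cite{Run5} has three stages. A central projection in the bidual of a $C^\ast$-algebra of separately continuous functions is used to pass from a diagonal to an identity for the ideal $\C_0(G)^\perp$. A study of identities in measure algebras then leads to an identity for the semigroup $G_\WAP \setminus G$. Finally, this is excluded by a strengthened form of a theorem of S.\ Ferri and D.\ Strauss, which compares the $\LUC$- and $\WAP$-compactifications of $G$ (\cite{FS}). The published proof had a gap, and the erratum \cite{Run6} indicates how to repair it. (We know the erratum only from its abstract and part of its bibliography, which includes \cite{FS} and \cite{Fil}.)

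The proof given here needs none of the three stages and uses no result of \cite{Run5}, \cite{Run6}, or \cite{FS}. Call the elements of $G_\WAP \setminus G$ points at infinity. We construct a weakly almost periodic function $f$ that equals $1$ at some point $r$ at infinity, but vanishes at every product of two points at infinity. We then multiply $f(st)$ by a weight of the form $u(t)/(u(s)+u(t))$. The result is a separately continuous function $F$ with
\[
  F(rs,t) = f(rst) \quad\text{and}\quad F(s,tr) = 0 \qquad (s,t \in G_\WAP).
\]
A normal, virtual diagonal must agree on the two left hand sides, yet it assigns the values $1$ and $0$ to the right hand sides.

The function $f$ is not new. Building weakly almost periodic functions on thin sets goes back to W.\ Rudin (\cite{Rud}) and was developed by C.\ Chou (\cite{Chou}) and W.\ Ruppert (\cite{Rup}), among others. The thin sets we use are the t-sets of \cite{Fil} and \cite{FG2}. Their connection with weak almost periodicity and with products of points at infinity is treated in depth by M.\ Filali and J.\ Galindo (\cite{FG1}, \cite{FG2}). We prove the little we need from scratch. From \cite{Run5} we take the idea of testing a diagonal against a point mass at infinity, using functions that vanish whenever their second variable is at infinity. The step that we have not seen elsewhere is the construction of $F$ in Lemma \ref{split}.

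\section{Dual Banach algebras and the compactification $G_\WAP$}

This section fixes notation and lists the three standard facts on which the proof rests.

A \emph{dual Banach algebra} is a Banach algebra $\A = (\A_\ast)^\ast$ whose multiplication is separately $w^\ast$-continuous. Write $\Bs$ for the space of bounded, separately $w^\ast$-continuous, bilinear forms on $\A$. For $\Phi \in \Bs$, $a \in \A$, and $f \in \A_\ast$, the formulae
\[
  (\Phi \cdot a)(b,c) := \Phi(ab,c), \qquad (a \cdot \Phi)(b,c) := \Phi(b,ca), \qquad (\Delta^\ast f)(b,c) := \langle f, bc \rangle
\]
define further elements of $\Bs$.

\begin{definition} \label{diag}
A functional $\M \in \Bs^\ast$ is a \emph{normal, virtual diagonal} for $\A$ if
\[
  \langle \Phi \cdot a, \M \rangle = \langle a \cdot \Phi, \M \rangle
  \quad\text{and}\quad
  \langle (\Delta^\ast f) \cdot a, \M \rangle = \langle f, a \rangle
\]
for all $a \in \A$, $\Phi \in \Bs$, and $f \in \A_\ast$.
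\end{definition}

\begin{remark}
These are the usual conditions $a \cdot \M = \M \cdot a$ and $a \Delta_\sigma \M = a$, written out. Here $\Delta_\sigma$ is the adjoint of $\Delta^\ast \colon \A_\ast \to \Bs$.
\end{remark}

Let $G$ be a locally compact group with identity $e$. For $f \in \C_{\mathrm b}(G)$ and $s,x \in G$, put $(L_s f)(x) := f(sx)$ and $(R_s f)(x) := f(xs)$. The $C^\ast$-algebra $\WAP(G)$ consists of those $f$ for which $\{ L_s f : s \in G\}$ is relatively weakly compact. We denote its character space by $G_\WAP$ and identify $\WAP(G)$ with $\C(G_\WAP)$.

\begin{enumerate}
\item[(A)] The compact space $G_\WAP$ is a semigroup with separately continuous multiplication, and it contains the topological group $G$ as a dense, open subgroup. The set $\partial G := G_\WAP \setminus G$ is a two-sided ideal. Every function in $\C_0(G)$, extended by zero on $\partial G$, is continuous on $G_\WAP$. Under convolution, $\WAP(G)^\ast = M(G_\WAP)$ is a dual Banach algebra, with $\delta_s \ast \delta_t = \delta_{st}$. (See \cite{Bur} or \cite[Chapter 4]{BJM}.)

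\item[(B)] A function $f \in \C_{\mathrm b}(G)$ lies in $\WAP(G)$ if and only if
\[
  \lim_m \lim_n f(s_m t_n) = \lim_n \lim_m f(s_m t_n)
\]
for all sequences $(s_m)_m$ and $(t_n)_n$ in $G$ for which all the limits exist. (This is Grothendieck's criterion; see \cite{Gro} or \cite[Section 4.2]{BJM}.)

\item[(C)] For a compact Hausdorff space $K$, the formula $F(s,t) = \Phi(\delta_s,\delta_t)$ identifies the bounded, separately $w^\ast$-continuous, bilinear forms $\Phi$ on $M(K)$ with the space $\SC(K \times K)$ of bounded, separately continuous functions $F$ on $K \times K$. (This comes from \cite{Gro} and \cite{Joh0}; see \cite[Section 2]{Run2}.)
\end{enumerate}

For $\A = \WAP(G)^\ast$ and $r,s,t \in G_\WAP$, the identification in (C) gives
\begin{equation} \label{actions}
  (F \cdot \delta_r)(s,t) = F(rs,t), \qquad (\delta_r \cdot F)(s,t) = F(s,tr), \qquad (\Delta^\ast f)(s,t) = f(st).
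\end{equation}

\section{A function that vanishes on products of points at infinity}

A locally compact group is an \emph{$[\IN]$-group} if $e$ has a compact neighborhood that is invariant under conjugation. It is a \emph{$[\SIN]$-group} if the invariant neighborhoods form a base at $e$. Taking the closure of a small invariant neighborhood, we see that every $[\SIN]$-group is an $[\IN]$-group. A net in $G$ \emph{tends to infinity} if it is eventually outside each compact subset of $G$.

\begin{lemma} \label{thin}
Let $G$ be a non-compact, locally compact group, and let $V$ be a compact, symmetric neighborhood of $e$. Then there are an open, $\sigma$-compact subgroup $H \supset V$ and a sequence $(x_n)_n$ in $H$, tending to infinity, with the following property: each compact subset of $G$ contains $x_m x_n^{-1}$ or $x_m^{-1} x_n$ for only finitely many pairs $(m,n)$ with $m \neq n$.
\end{lemma}

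\begin{proof}
Starting with $K_1 := V$, choose $x_n \in G \setminus K_n^2$ and put $K_{n+1} := (K_n \cup \{ x_n, x_n^{-1} \})^2$. The sets $K_n$ are compact, symmetric, and increasing, and their union $H$ is an open, and hence closed, subgroup. Since $K_{n+1} \supset K_n V$ is a neighborhood of $K_n$, each compact subset of $G$ meets $H$ inside some $K_N$.

If $m < n$, then $x_m \in K_n$ and $x_n \notin K_n^2$. Hence none of $x_n$, $(x_m x_n^{-1})^{\pm 1}$, and $(x_m^{-1} x_n)^{\pm 1}$ lies in $K_n$. As all of these elements lie in $H$, the lemma follows.
\end{proof}

\begin{proposition} \label{function}
Let $G$ be a non-compact $[\IN]$-group. Then there is $f \in \WAP(G)$ such that:
\begin{enumerate}
\item[\rm (i)] $f$ vanishes on $G \setminus H$ for some open, $\sigma$-compact subgroup $H$ of $G$;
\item[\rm (ii)] $f(pq) = 0$ for all $p,q \in \partial G$;
\item[\rm (iii)] $f(r) = 1$ for some $r \in \partial G$.
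\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be a compact, invariant neighborhood of $e$, and let $\lambda$ be left Haar measure. The function $\phi(x) := \lambda(xU \cap U)/\lambda(U)$ is continuous, satisfies $0 \leq \phi \leq 1 = \phi(e)$, and vanishes off the compact, symmetric, invariant neighborhood $V := UU^{-1}$. An inner automorphism preserves $U$ and multiplies $\lambda$ by a constant, so $\phi(xy) = \phi(yx)$ for $x,y \in G$. With $H$ and $(x_n)_n$ as in Lemma \ref{thin}, define
\[
  f(x) := \sup_n \phi(x x_n^{-1}) = \sup_n \phi(x_n^{-1} x) \qquad (x \in G).
\]
The two expressions for $f$ give $\| L_s f - L_t f \|_\infty \leq \| L_s \phi - L_t \phi \|_\infty$ and $\| R_s f - R_t f \|_\infty \leq \| R_s \phi - R_t \phi \|_\infty$. Thus $s \mapsto L_s f$ and $s \mapsto R_s f$ are norm continuous; in particular, $f \in \C_{\mathrm b}(G)$. Also, $f$ vanishes off
\[
  T := \bigcup_n V x_n = \bigcup_n x_n V \subset H,
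\]
which gives (i).

Let $g \in G \setminus V^2$, so that $e \notin VgV$. If $V x_m$ meets $g V x_n$, then $x_m x_n^{-1} \in VgV$. This forces $m \neq n$, and it therefore happens for only finitely many pairs $(m,n)$. Likewise, if $x_m V$ meets $x_n V g$, then $x_n^{-1} x_m \in VgV$. Consequently,
\begin{equation} \label{tset}
  \text{$T \cap gT$ and $T \cap Tg$ are relatively compact in $G$} \qquad (g \in G \setminus V^2).
\end{equation}

We claim that, for nets $(s_\alpha)_\alpha$ and $(t_\beta)_\beta$ in $G$ that tend to infinity,
\begin{equation} \label{zero}
  \text{each iterated limit of $f(s_\alpha t_\beta)$ is zero if it exists.}
\end{equation}
Suppose that $\lim_\alpha \lim_\beta f(s_\alpha t_\beta) > 0$. As $(s_\alpha)_\alpha$ tends to infinity, there are indices $\alpha$ and $\alpha'$, both with positive inner limit, such that $g := s_\alpha s_{\alpha'}^{-1} \notin V^2$. For all large $\beta$, we then have $s_\alpha t_\beta = g s_{\alpha'} t_\beta \in T \cap gT$. By (\ref{tset}), this is incompatible with $(t_\beta)_\beta$ tending to infinity. The other iterated limit is handled in the same way, with $g := t_{\beta'}^{-1} t_\beta$ and $T \cap Tg$.

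Now take sequences $(s_m)_m$ and $(t_n)_n$ as in (B). If both tend to infinity, the iterated limits agree by (\ref{zero}). If $(s_m)_m$ has a cluster point $s \in G$, then $L_s f$ is a norm cluster point of $(L_{s_m} f)_m$, so both iterated limits equal $\lim_n f(s t_n)$. If $(t_n)_n$ has a cluster point in $G$, argue likewise with right translates. Hence $f \in \WAP(G)$.

Given $p,q \in \partial G$, choose nets in $G$ with $s_\alpha \to p$ and $t_\beta \to q$. They tend to infinity, so $f(pq) = \lim_\alpha \lim_\beta f(s_\alpha t_\beta) = 0$ by separate continuity and (\ref{zero}). This is (ii). Finally, $f(x_n) = 1$ for all $n$, so any cluster point $r$ of $(x_n)_n$ in $G_\WAP$ satisfies (iii).
\end{proof}

\section{The obstruction to a normal, virtual diagonal}

The next lemma is valid for every locally compact group.

\begin{lemma} \label{split}
Let $G$ be a locally compact group, and let $f \in \WAP(G)$ satisfy {\rm (i)} and {\rm (ii)} of Proposition \ref{function}. Then there is $F \in \SC(G_\WAP \times G_\WAP)$ such that
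\begin{equation} \label{boundary}
  F(p,t) = f(pt) \quad\text{and}\quad F(s,p) = 0 \qquad (p \in \partial G, \ s,t \in G_\WAP).
\end{equation}
\end{lemma}

\begin{proof}
The double cosets $HxH$ partition $G$ into open, $\sigma$-compact sets, and a $\sigma$-compact, locally compact space carries a strictly positive $\C_0$-function. So there is a continuous $u \colon G \to (0,\infty)$ whose restriction to each double coset $D$ lies in $\C_0(D)$. By (ii), the two requirements in (\ref{boundary}) agree on $\partial G \times \partial G$, and we use them to define $F$ outside $G \times G$. On $G \times G$, put
\[
  F(s,t) := f(st) \, \frac{u(t)}{u(s) + u(t)}.
\]
Then $|F| \leq \| f \|_\infty$. By (\ref{boundary}), $F(p,\cdot)$ and $F(\cdot,p)$ are continuous for $p \in \partial G$.

Fix $s \in G$. On $G$, the function $F(s,\cdot)$ is continuous, vanishes off $Hs^{-1}H$, and is dominated by a constant multiple of $u$, so it belongs to $\C_0(G)$. On $\partial G$ it is zero. By (A), it is continuous on $G_\WAP$.

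Fix $t \in G$. The function $s \mapsto f(st) - F(s,t)$ is zero on $\partial G$ and equals $f(st)u(s)/(u(s)+u(t))$ on $G$. The same reasoning, with $Ht^{-1}H$, shows that it is continuous on $G_\WAP$. Since $s \mapsto f(st)$ is continuous, so is $F(\cdot,t)$.
\end{proof}

Runde's theorem now follows from a single computation.

\begin{theorem} \label{main}
If $G$ is a non-compact $[\IN]$-group, and in particular if $G$ is a non-compact $[\SIN]$-group, then there is no normal, virtual diagonal for $\WAP(G)^\ast$.
\end{theorem}

\begin{proof}
Take $f$ and $r$ from Proposition \ref{function} and $F$ from Lemma \ref{split}. Since $\partial G$ is an ideal, $rs$ and $tr$ lie in $\partial G$ for all $s,t \in G_\WAP$. By (\ref{actions}) and (\ref{boundary}), therefore,
\[
  F \cdot \delta_r = (\Delta^\ast f) \cdot \delta_r \quad\text{and}\quad \delta_r \cdot F = 0.
\]
If $\M$ were a normal, virtual diagonal, Definition \ref{diag} would yield
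\[
  1 = \langle f, \delta_r \rangle = \langle (\Delta^\ast f) \cdot \delta_r, \M \rangle = \langle F \cdot \delta_r, \M \rangle = \langle \delta_r \cdot F, \M \rangle = 0. \qedhere
\]
\end{proof}

\begin{example}
For $G = \mathbb{Z}$, one may take $f$ to be the indicator function of $\{ 2^n : n \geq 1 \}$ and $u(k) := 1/(1+|k|)$. On $\mathbb{Z} \times \mathbb{Z}$, the obstruction is then
\[
  F(k,l) = f(k+l) \, \frac{1+|k|}{2+|k|+|l|}.
\]
\end{example}

\begin{remark}
The gain in passing from $[\SIN]$- to $[\IN]$-groups is modest, because every $[\IN]$-group is a $[\SIN]$-group modulo a compact, normal subgroup (\cite{Iwa}). We do not use this fact.
\end{remark}

Combining the theorem with known results, we recover the counterexamples of \cite{Run5}.

\begin{corollary}
For an $[\IN]$-group $G$, the algebra $\WAP(G)^\ast$ has a normal, virtual diagonal precisely when $G$ is compact. If $G$ is amenable and not compact, then $\WAP(G)^\ast$ is Connes-amenable, but admits no such diagonal.
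\end{corollary}

\begin{proof}
If $G$ is compact, then $\WAP(G)^\ast$ is the measure algebra $M(G)$, which has a normal, virtual diagonal (\cite{Run2}). If $G$ is amenable, then $\WAP(G)^\ast$ is Connes-amenable (\cite[Proposition 4.11]{Run4}). The rest is Theorem \ref{main}.
\end{proof}

\end{document}
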